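\documentclass[oribibl,envcountsame]{llncs}
\usepackage{amsmath,amssymb,stmaryrd}

\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\dia}[2]{\langle #1\rangle_{#2}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\co}[1]{\overline{#1}}
\newcommand{\Def}{\mathcal{D}}
\newcommand{\val}{\operatorname{val}}

\spnewtheorem{defn}[theorem]{Definition}{\bfseries}{\upshape}
\spnewtheorem{rem}[theorem]{Remark}{\bfseries}{\upshape}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\title{Weak Bisimulation for Infinite Markov Processes
from Hitting Probabilities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Strong bisimilarity of probabilistic systems is well understood far
beyond finite models: on any analytic state space it is the equivalence
induced by a finitary modal logic. Much less is known once silent steps
are hidden. Baier and Hermanns showed in 1997 that weak and branching
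bisimilarity agree on fully probabilistic systems, provided that these
are finite. We remove the proviso. On every Markov process with silent
steps over an analytic space, and in particular on every countable one,
weak, delay and branching bisimilarity coincide and are characterised by
the finitary logic of weak modalities. No assumption on branching,
compactness or divergence is needed. The proof approximates expected
values at hitting times by sums of hitting probabilities of nested
definable sets. In contrast to the strong case, the logic needs negation,
nested to unbounded depth, already on finite systems.
\end{abstract}

\section{Introduction}

There are two standard ways of hiding the silent action $\tau$. Weak
bisimulation records where a sequence of steps ends, and branching
bisimulation~\cite{GW} also constrains the states passed on the way. On
labelled transition systems the second is strictly finer. Baier and
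Hermanns~\cite{BH} discovered that the difference disappears on
\emph{finite} fully probabilistic systems, and algorithms for weak
bisimilarity rest on this fact~\cite{BH,JGTY}. For strong bisimulation,
finiteness was dispensed with long ago: Desharnais, Edalat and
Panangaden~\cite{DEP} proved that on analytic state spaces, bisimilar
states are exactly those that satisfy the same modal formulas. To our
knowledge it has remained open whether the first theorem holds for
infinite systems, and whether the second holds for weak bisimulation and
weak modalities.

We answer both questions affirmatively. The obstacle is the same for
both. Probabilistic weak bisimulation compares the probabilities of
\emph{eventually} reaching a set of states, and these are not additive in
the set, since one run may meet several disjoint sets. They are not
continuous along decreasing sequences either, since a run may approach a
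set without ever entering it. The uniqueness theorem for measures, on
which the strong theory is built, therefore does not apply to them.
Branching bisimulation, on the other hand, is about genuine measures: the
distribution of the state in which a run \emph{first} leaves its current
class. Our task is to recover these first exits from data that only say
which sets are visited at some time.

We work with the description of weak transition probabilities as least
solutions of recursive equations~\cite{GP}, and let transitions act on
functions. Call a function excessive if a silent step does not increase
its expected value. The main step (Lemma~\ref{lem:key}) is a greedy
construction of nested sets whose hitting probabilities, averaged,
approximate the expected value of an excessive function on first entry
into a given set. Each set is defined from the hitting probabilities of
the previous ones, so the construction never leaves the logic. It is a
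finite, definable relative of a representation theorem of F\"ollmer and
Knispel~\cite{FK}. Since excessive functions are closed under minima, they
determine measures, and the exit distributions follow.

As a result, weak, delay and branching bisimilarity and logical
equivalence agree on analytic spaces (Theorem~\ref{thm:main}). The core of
this statement holds on all measurable spaces (Theorem~\ref{thm:stable}).
For countable systems it also holds with the original definition
of~\cite{BH}, which tests one class at a time
(Theorem~\ref{thm:countable}). One feature of the strong theory is lost.
There, conjunction is the only connective needed~\cite{DEP}, whereas our
construction uses negation repeatedly, and we prove that this cannot be
avoided (Theorem~\ref{thm:neg}).

\section{Preliminaries}\label{sec:prelims}

Let $(X,\Sigma)$ be a measurable space. Subsets of $X$ and functions on
$X$ are measurable throughout. We write $\co S$ for the complement of $S$
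and $\one_S$ for its indicator function. Given an equivalence relation $R$
on $X$, a set is \emph{$R$-closed} if it is a union of classes $[x]_R$,
and a function is \emph{$R$-invariant} if it is constant on classes. We
call $R$ \emph{measurable} if $R\in\Sigma\otimes\Sigma$.

The space is \emph{analytic} if it is isomorphic to an analytic subset of
a Polish space with its Borel sets. This includes all countable discrete
spaces and all Borel subsets of $\mathbb R^n$. We use analyticity only
through the following fact.

\begin{lemma}[Blackwell~\cite{Bl}]\label{lem:blackwell}
Let $(X,\Sigma)$ be analytic, let $\Def\subseteq\Sigma$ be countable, and
let $R$ relate the points that lie in the same members of $\Def$. Then
every $R$-closed set in $\Sigma$ belongs to the $\sigma$-algebra
$\sigma(\Def)$ generated by $\Def$.
\end{lemma}

A \emph{kernel} $M$ assigns to each $x\in X$ a measure $M(x,\cdot)$,
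measurably in $x$. We identify it with its action
$Mf(x)=\int f(y)\,M(x,dy)$ on functions $f\colon X\to[0,\infty]$. It is a
\emph{subprobability kernel} if $M1\le1$, and then it also acts linearly
on bounded real functions. Kernels are closed under composition and
countable sums, and by monotone convergence composition distributes over
such sums on both sides. We write $[S]$ for the kernel
$f\mapsto\one_S\cdot f$ and put $M^*=\sum_{n\ge0}M^n$. The usual laws of
iteration hold.

\begin{lemma}\label{lem:star}
Let $M$ and $N$ be kernels and $f,g\ge0$.
\begin{enumerate}
\item $M^*f=f+MM^*f$, and $f+Mg\le g$ implies $M^*f\le g$.
\item $(M+N)^*=(M^*N)^*M^*=M^*+M^*N(M+N)^*$.
\end{enumerate}
\end{lemma}

We fix a countable set $A$ of actions that contains $\tau$.

\begin{defn}[Process]\label{def:process}
A \emph{process} on $(X,\Sigma)$ is a family $(K_a)_{a\in A}$ of
subprobability kernels such that $K_\tau1+K_a1\le1$ for every $a\ne\tau$.
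We abbreviate $K_\tau$ to $K$.
\end{defn}

\section{Examples}\label{sec:examples}

Definition~\ref{def:process} covers the models of both~\cite{BH}
and~\cite{DEP}. We return to each of the following examples in
Section~\ref{sec:revisited}.

\smallskip\noindent\textbf{Fully Probabilistic Systems.}
Here each state draws its next action and its successor from a single
distribution, so that $\sum_aK_a1\le1$. Missing mass stands for deadlock.
The systems of~\cite{BH} are of this kind with $X$ discrete. Random walks
and probabilistic recursive programs give countably infinite instances,
and programs that sample real numbers give uncountable ones.

\smallskip\noindent\textbf{Labelled Markov Processes.}
If $K=0$, the kernels $K_a$ for $a\ne\tau$ are arbitrary subprobability
kernels, and we obtain the labelled Markov processes of~\cite{DEP}. For
general $K$, the process moves silently with probability $K1(x)$ and
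otherwise reacts to an action chosen by its environment.

\smallskip\noindent\textbf{A Detour.}
Given two states $x$ and $y$ of some process and an action $a\ne\tau$, add
five states $b,r,s,t,c$ with the following transitions.
\[
\begin{array}{l@{\qquad}l@{\qquad}l}
b\xrightarrow{a}x, & c\xrightarrow{a}y, & \\[3pt]
r\xrightarrow{\tau}\tfrac12s+\tfrac12b, &
s\xrightarrow{\tau}\tfrac23c+\tfrac13b, &
t\xrightarrow{\tau}\tfrac12c+\tfrac12r.
\end{array}
\]
We call this the \emph{detour over $(x,y)$}. The \emph{value} $\val(z)$ of
one of its states is the probability of reaching $c$. The values of
$b,r,s,t,c$ are $0,\frac13,\frac23,\frac23,1$. Thus $s$ and $t$ have the
same final outcomes, but only $t$ can pass through $r$.

\section{Weak Bisimulation, Measurably}\label{sec:weak}

The probability of reaching $S$ by silent steps is $1$ inside $S$, and
elsewhere it is the average of the same quantity over the silent
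successors. The probability of reaching $S$ along a trace in
$\tau^*a\tau^*$ satisfies a similar equation. These are the total
probabilities of~\cite{BH}, and they are the least solutions of their
equations~\cite{GP}. By Lemma~\ref{lem:star}(i) we can write them down on
any measurable space.

\begin{defn}[Total probabilities]
The \emph{hitting kernel} and the \emph{hitting probability} of a set $S$
are
\[
H_S=([\co S]K)^*[S]\qquad\text{and}\qquad h_S=H_S1.
\]
Put $W_a=K^*K_a$ for $a\ne\tau$, and let $W_\tau$ be the identity. The
\emph{total probability} of reaching $S$ from $x$ by a weak
$a$-transition is $W_ah_S(x)$.
\end{defn}

\noindent
So $H_Sf$ is the expected value of $f$ at the first silent visit to $S$.
It depends only on the restriction of $f$ to $S$, and agrees with $f$
there. A bounded function $u\ge0$ is \emph{excessive} if $Ku\le u$.
Excessive functions include the nonnegative constants and are closed under
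sums, nonnegative multiples and finite minima.

\begin{lemma}\label{lem:hit}
\begin{enumerate}
\item If $u$ is excessive then $H_Su\le u$.
\item $H_S$ and $W_a$ are subprobability kernels, and $W_ah_S$ is
excessive.
\item If $S\subseteq T$ then $H_TH_S=H_S$.
\end{enumerate}
\end{lemma}

Branching bisimulation only hides the silent steps that stay in the
current class.

\begin{defn}[Exit kernels]
For a measurable equivalence $R$, split $K=I+O$, where $I(x,\cdot)$ and
$O(x,\cdot)$ are the restrictions of $K(x,\cdot)$ to $[x]_R$ and to its
complement. The \emph{exit kernels} of $R$ are $E_\tau=I^*O$ and
$E_a=I^*K_a$ for $a\ne\tau$.
\end{defn}

\begin{lemma}\label{lem:exit}
Let $R$ be a measurable equivalence.
\begin{enumerate}
\item The exit kernels of $R$ form a process.
\item If $B=[x]_R$ then $E_\tau f(x)=H_{\co B}f(x)$.
\item If $S$ is $R$-closed then $h_S=([\co S]E_\tau)^*\one_S$.
\item If $a\ne\tau$ then $W_a=E_\tau^*E_a=E_a+E_\tau W_a$.
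\end{enumerate}
\end{lemma}

\noindent
We can now introduce the equivalences that we compare.

\begin{defn}[Bisimulations]\label{def:bis}
An equivalence $R$ is a \emph{strong}, \emph{weak}, \emph{delay} or
\emph{branching bisimulation} if the following functions are $R$-invariant
for all $a\in A$ and all $R$-closed $S\in\Sigma$.
\[
\begin{array}{l@{\quad}l@{\qquad\quad}l@{\quad}l}
\text{strong:} & K_a\one_S & \text{delay:} & h_S\text{ and }W_a\one_S\\[2pt]
\text{weak:} & W_ah_S & \text{branching:} & E_a\one_S
\end{array}
\]
In the last case $R$ must be measurable and the $E_a$ are its exit
kernels. Two states are \emph{bisimilar} in one of these senses if a
bisimulation of that kind relates them.
\end{defn}

\begin{defn}[Weak logic]
Formulas are given by
\[
\varphi::=\top\mid\varphi\wedge\varphi\mid\varphi\vee\varphi\mid
\neg\varphi\mid\dia aq\varphi
\qquad(a\in A,\ q\in\mathbb Q\cap[0,1)).
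\]
A formula denotes a set $\sem\varphi\in\Sigma$. The Boolean connectives
have their usual meaning, and
$\sem{\dia aq\varphi}=\{x\mid W_ah_{\sem\varphi}(x)>q\}$. We write $\Def$
for the Boolean algebra of all sets $\sem\varphi$, put
$\Lambda=\sigma(\Def)$, and write $x\equiv y$ if $x$ and $y$ satisfy the
same formulas.
\end{defn}

\noindent
As $\Def$ is countable, $\equiv$ is a measurable equivalence. Every
$\Lambda$-measurable function is $\equiv$-invariant. One chain of
inclusions is routine.

\begin{lemma}\label{lem:easy}
Every branching bisimulation is a delay bisimulation, every delay
bisimulation is a weak bisimulation, and every weak bisimulation is
contained in~$\equiv$.
\end{lemma}

\begin{rem}\label{rem:obstacle}
In the strong case one closes the circle by noting that two finite
measures that agree on a Boolean algebra agree on the $\sigma$-algebra it
generates. This fails for hitting probabilities. Take
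$X=\mathbb N\cup\{\infty,x,y\}$ with the deterministic silent steps
$n\to n+1$, $x\to0$ and $y\to\infty\to0$, and the algebra generated by
$\{x,y\}$ and the sets $\{n\}$ for $n\in\mathbb N$. Both $x$ and $y$ hit
every nonempty member of this algebra. The generated $\sigma$-algebra
contains $\{\infty\}$, which only $y$ hits. A proof must therefore exploit
that $\Def$ is closed under the modalities.
\end{rem}

\section{Weak Bisimilarity as Branching Bisimilarity}\label{sec:main}

We show that $\equiv$ is a branching bisimulation. Call a function
\emph{definable} if it is a uniform limit of finite real linear
combinations of functions $\one_S$ with $S\in\Def$. Definable functions
are bounded and $\Lambda$-measurable, and they form a vector space that is
closed under finite minima and uniform limits. For $S=\sem\varphi$ the
function $W_ah_S$ is definable, because it differs by at most $1/N$ from
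$\frac1N\sum_{i=0}^{N-1}\one_{\sem{\dia a{i/N}\varphi}}$.

The logic tells us how likely a run is to enter a set $C$. The first lemma
shows that it also tells us about the point of entry.

\begin{lemma}[Nested approximation]\label{lem:key}
Let $C\in\Def$, let $u\le1$ be definable and excessive, and let $N\ge1$.
There are sets $S_1\subseteq\dots\subseteq S_N\subseteq C$ in $\Def$ with
\begin{equation}\label{eq:key}
H_Cu\ \le\ \frac1N\sum_{i=1}^Nh_{S_i}\ \le\ H_Cu+\frac2N .
\end{equation}
In particular, $H_Cu$ is definable.
\end{lemma}

\noindent
The proof raises a target from $u-1$ to $u$ in $N$ equal steps. At each
step it adds the hitting probability of the part of $C$ where the sum
built so far is close to the target. On that part, sum and target rise by
the same amount, so they stay close there to the end.
Lemma~\ref{lem:hit} then turns this local bound into a global one.

Say that a kernel $M$ \emph{preserves $\Lambda$} if $Mf$ is
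$\Lambda$-measurable whenever $f\ge0$ is. The second lemma shows that the
functions in Lemma~\ref{lem:key} suffice to test this.

\begin{lemma}\label{lem:test}
Let $M$ be a subprobability kernel such that $Mu$ is $\Lambda$-measurable
for every definable excessive $u\le1$. Then $M$ preserves $\Lambda$.
\end{lemma}

\noindent
Hence $H_C$ preserves $\Lambda$ for all $C\in\Def$. Letting $C$ increase
to the complement of a class yields the silent exit kernel, and the
visible ones follow by subtraction in Lemma~\ref{lem:exit}(iv). This needs
no hypothesis on the space.

\begin{theorem}\label{thm:stable}
For every process on every measurable space, the exit kernels of $\equiv$
preserve $\Lambda$.
\end{theorem}

\noindent
On analytic spaces every $\equiv$-closed measurable set lies in $\Lambda$,
and our main result follows.

\begin{theorem}\label{thm:main}
For every process on an analytic space, $\equiv$ is a branching
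bisimulation. Consequently, weak bisimilarity, delay bisimilarity,
branching bisimilarity and $\equiv$ are the same relation.
\end{theorem}

\noindent
In particular, weak bisimilarity is measurable, although it is defined as
a union of arbitrary relations. It is also the strong bisimilarity of an
ordinary process on the same space.

\begin{corollary}\label{cor:strong}
On an analytic space, two states are weakly bisimilar iff they are
strongly bisimilar in the process formed by the exit kernels of $\equiv$.
\end{corollary}

\section{Examples, Revisited}\label{sec:revisited}

We now compare Theorem~\ref{thm:main} with the two theorems that it
extends, and use the examples of Section~\ref{sec:examples} to mark its
limits.

\smallskip\noindent\textbf{Fully probabilistic systems.}
Baier and Hermanns test single classes where Definition~\ref{def:bis}
tests all closed sets. On a countable space this makes no difference for
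branching bisimulation, as the $E_a(x,\cdot)$ are measures. For weak
bisimulation an argument is needed, because total probabilities are not
additive. We show that the hitting probability of a finite union of
classes is nevertheless a nonnegative linear combination of the hitting
probabilities of these classes.

\begin{lemma}\label{lem:classes}
Let $X$ be countable and discrete, and let $R$ be an equivalence such that
$W_ah_C$ is $R$-invariant for every $a\in A$ and every class $C$. Then $R$
is a weak bisimulation.
\end{lemma}

\noindent
So the two sets of definitions agree on countable spaces. These spaces are
analytic, and Theorem~\ref{thm:main} gives:

\begin{theorem}\label{thm:countable}
On every countable fully probabilistic system, weak and branching
bisimilarity in the sense of~\cite{BH} coincide, and both equal $\equiv$.
\end{theorem}

\noindent
The system may branch infinitely and may diverge with positive
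probability. On uncountable spaces, single classes are not enough. If all
measures $K_a(x,\cdot)$ are atomless, then identifying any two states, and
nothing else, passes the classwise test.

\smallskip\noindent\textbf{Labelled Markov processes.}
For $K=0$ we have $h_S=\one_S$ and $W_a=K_a$ for $a\ne\tau$. Weak
bisimulation is then strong bisimulation, and Theorem~\ref{thm:main}
becomes the logical characterisation of~\cite{DEP} for the logic with
negation. S\'anchez Terraf~\cite{ST} constructed a labelled Markov process
on a non-analytic space with two logically equivalent states that no
strong bisimulation relates. The hypothesis on the space in
Theorem~\ref{thm:main} can therefore not be dropped.

\smallskip\noindent\textbf{Detours.}
Suppose that $x$ is a deadlock and that $y\xrightarrow{a}x$. On the detour
over $(x,y)$, a formula without negation can only define a set of the form
$\{\val\ge\theta\}$, and $s$ and $t$ hit every such set with the same
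probability. To tell them apart one has to single out $r$, which takes a
negation. The pair $(s,t)$ can then serve as the base of a further detour.
Let the \emph{negation depth} of a formula be the largest number of
negations on a branch of its syntax tree.

\begin{theorem}\label{thm:neg}
For every $n\ge0$ there is an acyclic fully probabilistic system with
$5n+7$ states and one visible action in which two states agree on all
formulas of negation depth at most $n$, but are not weakly bisimilar.
\end{theorem}

\section{Conclusions and Related Work}

The coincidence of weak and branching bisimilarity in probabilistic
systems does not depend on finiteness. It holds on all analytic spaces,
where the common relation is characterised by the finitary weak logic
(Theorem~\ref{thm:main}). The reason is that hitting probabilities of
definable sets determine hitting distributions (Lemmas~\ref{lem:key}
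and~\ref{lem:test}). Our results concern discrete time and silent steps
that are resolved probabilistically. With nondeterministic silent choice
the coincidence already fails for finite transition systems~\cite{GW}.

\smallskip\noindent\textbf{Related work.}
The closest results are the finite case of the coincidence, due to Baier
and Hermanns~\cite{BH}, and the logical characterisation without silent
steps, due to Larsen and Skou~\cite{LS} for discrete systems and to
Desharnais, Edalat and Panangaden~\cite{DEP} for analytic spaces. We
follow Danos et al.~\cite{DDLP} in first proving that the $\sigma$-algebra
of the logic is preserved and only then appealing to analyticity.

Baier, Katoen, Hermanns and Wolf~\cite{BKHW} characterise weak
bisimilarity of discrete Markov chains by PCTL without the next operator.
Desharnais, Gupta, Jagadeesan and Panangaden~\cite{DGJP} prove a
characterisation by pCTL${}^*$ for countable systems that may also be
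nondeterministic, under a compactness assumption. Both logics have an
until operator, which can speak of first exits directly. The weak logic
has no such operator, and for this reason its completeness implies that
weak and branching bisimilarity agree.

We take from Goncharov and Pattinson~\cite{GP} the description of total
probabilities as least solutions. They, and earlier Sokolova, de Vink and
Woracek~\cite{SVW}, express weak bisimulation of discrete systems as
strong bisimulation for a different, non-additive transition type.
Corollary~\ref{cor:strong} keeps the transition type, but its process
depends on $\equiv$ and it captures only the greatest bisimulation.

In potential theory, Glover~\cite{Gl} and Fitzsimmons~\cite{Fi} showed,
under transience assumptions, that two Markov processes with the same
hitting probabilities have the same hitting distributions. This does not
apply to our quotient, since its being Markov is what we have to prove.
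F\"ollmer and Knispel~\cite{FK} represent excessive functions as expected
suprema of a function along runs. The sum in~\eqref{eq:key} is such an
expected supremum, of $\frac1N\sum_i\one_{S_i}$. What we need in addition,
and what the greedy construction provides, is that the sets $S_i$ arise
from finitely many threshold tests on hitting probabilities.

\smallskip\noindent\textbf{Future work.}
Lemma~\ref{lem:key} uses little beyond Lemma~\ref{lem:hit}, which has
analogues for strong Markov processes in continuous time. It would be
interesting to obtain a logic for diffusions up to time change in this
way, and to see whether the explicit error in~\eqref{eq:key} leads to a
metric version of Theorem~\ref{thm:main}.

\clearpage\appendix
\section{Appendix: Proofs}

\subsection*{Proof of Lemma~\ref{lem:star}}
(i) The equation splits off the term $n=0$ of the sum. If $f+Mg\le g$,
then $\sum_{i<n}M^if\le g$ for all $n$ by induction.

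(ii) By distributivity, $(M+N)^*$ is the sum of all words in the letters
$M$ and $N$. Each word has a unique form
$(M^{i_1}N)\cdots(M^{i_k}N)M^j$, which gives the first equation. For the
second, separate the words without $N$ and cut each other word after its
first $N$. \qed

\subsection*{Proof of Lemma~\ref{lem:hit}}
(i) We have $[S]u+[\co S]Ku\le u$, so Lemma~\ref{lem:star}(i) applies.

(ii) Taking $u=1$ in (i) gives $h_S\le1$. Hence $Kh_S\le1=h_S$ on $S$,
while $Kh_S=h_S$ outside $S$. So $h_S=W_\tau h_S$ is excessive. For
$a\ne\tau$, the inequality $K_a1+K1\le1$ and Lemma~\ref{lem:star}(i) give
$W_a1\le1$, and $W_ah_S=K_ah_S+KW_ah_S\ge KW_ah_S$.

(iii) Put $M=[\co T]K$ and $N=[T\setminus S]K$, so that $[\co S]K=M+N$.
Multiplying $H_S=[S]+(M+N)H_S$ by $[T]$ on the left gives
$[T]H_S=[S]+NH_S$. By Lemma~\ref{lem:star}(ii),
\[
H_S=M^*[S]+M^*NH_S=M^*[T]H_S=H_TH_S .
\]
\qed

\subsection*{Proof of Lemma~\ref{lem:exit}}
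The function $If(x)=\int\one_R(x,y)f(y)\,K(x,dy)$ is measurable, because
the integrand is jointly measurable and $K$ is a subprobability kernel. So
$I$ is a kernel, and likewise $O$. Classes are sections of $R$ and hence
measurable.

(i) We have $O1+I1\le1$, and $(O1+K_a1)+I1\le1$ for $a\ne\tau$.
Lemma~\ref{lem:star}(i) gives $E_\tau1\le1$ and $E_\tau1+E_a1\le1$.

(ii) From $[B]I=[B]K[B]$ and $[B]O=[B]K[\co B]$ we get
$[B]I^nO=([B]K)^{n+1}[\co B]$ by induction on $n$. Summing over $n$ gives
$[B]E_\tau+[\co B]=H_{\co B}$, and $x\in B$.

(iii) Since $S$ is $R$-closed, $[S]$ and $[\co S]$ commute with $I$. For
$M=[\co S]I$ this gives $M^*[\co S]=[\co S]I^*$ and $M^*[S]=[S]$. By
Lemma~\ref{lem:star}(ii),
\[
H_S=(M+[\co S]O)^*[S]=(M^*[\co S]O)^*M^*[S]=([\co S]E_\tau)^*[S].
\]

(iv) Lemma~\ref{lem:star}(ii) gives $K^*=E_\tau^*I^*=I^*+E_\tau K^*$.
Multiply by $K_a$ on the right. \qed

\subsection*{Proof of Lemma~\ref{lem:easy}}
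Say that a kernel \emph{respects} $R$ if it maps $R$-invariant nonnegative
functions to $R$-invariant functions. It suffices to check this on
indicators of $R$-closed sets, since every $R$-invariant $f\ge0$ is an
increasing limit of nonnegative linear combinations of these. Kernels that
respect $R$ are closed under composition, countable sums and star, and
they include $[S]$ for $R$-closed $S$.

If $R$ is a branching bisimulation then its exit kernels respect $R$. By
Lemma~\ref{lem:exit}(iii) and (iv), $h_S$ and $W_a\one_S$ are
$R$-invariant for $R$-closed $S$. If $R$ is a delay bisimulation then
$h_S$ is $R$-invariant and $W_a$ respects $R$, so $W_ah_S$ is
$R$-invariant. If $R$ is a weak bisimulation then every $\sem\varphi$ is
$R$-closed, by induction on $\varphi$: the Boolean cases are clear, and
$\sem{\dia aq\varphi}$ is defined by a threshold on the $R$-invariant
function $W_ah_{\sem\varphi}$. \qed

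\subsection*{Proof of Lemma~\ref{lem:key}}
Let $\varepsilon=1/N$. We construct
$\emptyset=S_0\subseteq S_1\subseteq\dots\subseteq S_N\subseteq C$ in
$\Def$ such that the functions
\[
d_j=\varepsilon\sum_{i=1}^jh_{S_i}-(u-1+j\varepsilon)
\qquad(0\le j\le N)
\]
satisfy
\begin{equation}\label{eq:inv}
d_j\ge0\ \text{ on }C
\qquad\text{and}\qquad
d_j\le2\varepsilon\ \text{ on }S_j .
\end{equation}
For $j=0$ this holds because $d_0=1-u$ and $S_0$ is empty.

Suppose that $S_0,\dots,S_j$ have been constructed, with $j<N$. The
function $d_j$ is definable, since $u$ and the $h_{S_i}$ are. Choose a
finite linear combination $g$ of indicators of members of $\Def$ with
$|g-d_j|\le\varepsilon/2$ everywhere, and let $T=\{g<3\varepsilon/2\}$.
Then $T\in\Def$ and
\[
\{d_j<\varepsilon\}\subseteq T\subseteq\{d_j<2\varepsilon\}.
\]
Put $S_{j+1}=S_j\cup(T\cap C)$. We have
\[
d_{j+1}=d_j-\varepsilon\,(1-h_{S_{j+1}}).
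\]
On $S_{j+1}$ the bracket vanishes, so $d_{j+1}=d_j$ there. This value lies
in $[0,2\varepsilon]$ by~\eqref{eq:inv} and the choice of $T$. A point of
$C\setminus S_{j+1}$ lies outside $T$, so there $d_j\ge\varepsilon$ and
$d_{j+1}\ge0$. This proves~\eqref{eq:inv} for $j+1$.

Now let $w=\varepsilon\sum_{i=1}^Nh_{S_i}$. As $d_N=w-u$, we have
\[
w\ge u\ \text{ on }C
\qquad\text{and}\qquad
w\le u+2\varepsilon\ \text{ on }S_N .
\]
Every $S_i$ is contained in $S_N$ and in $C$, so
$H_{S_N}w=w=H_Cw$ by Lemma~\ref{lem:hit}(iii). The first inequality
therefore gives $w=H_Cw\ge H_Cu$. Since $u+2\varepsilon$ is excessive, the
second inequality and Lemma~\ref{lem:hit}(i) give
\[
w=H_{S_N}w\le H_{S_N}(u+2\varepsilon)\le u+2\varepsilon
\]
on all of $X$. Applying $H_C$ yields $w\le H_Cu+2\varepsilon$, which
proves~\eqref{eq:key}. As $N$ was arbitrary, $H_Cu$ is a uniform limit of
definable functions. \qed

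\subsection*{Proof of Lemma~\ref{lem:test}}
Let $V$ be the vector space of differences of definable excessive
functions. By scaling and linearity, $Mf$ is $\Lambda$-measurable for all
$f\in V$. The space $V$ contains the constants. It is closed under minima,
and hence under maxima, because
\[
\min(u-v,\,u'-v')=\min(u+v',\,u'+v)-(v+v').
\]

Let $\mathcal P$ consist of $X$ and the finite intersections of sets of
the form $\sem{\dia aq\varphi}$. Every formula is a Boolean combination of
$\top$ and such modal formulas, so $\sigma(\mathcal P)=\Lambda$. A member
of $\mathcal P$ has the form $S=\bigcap_{i=1}^k\{u_i>q_i\}$ with $k\ge0$,
where the $u_i$ are definable and, by Lemma~\ref{lem:hit}(ii), excessive.
Its indicator is the increasing limit, as $n\to\infty$, of the functions
\[
\min\bigl(1,\ n\max(u_1-q_1,0),\ \dots,\ n\max(u_k-q_k,0)\bigr)\in V .
\]
By monotone convergence, $M\one_S$ is $\Lambda$-measurable.

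The sets $S$ for which $M\one_S$ is $\Lambda$-measurable are closed under
increasing countable unions and, since $M1\le1$, under differences of
nested sets. They include the family $\mathcal P$, which contains $X$ and
is closed under intersection. By the $\pi$-$\lambda$ theorem they include
$\Lambda$. The claim follows by approximating a $\Lambda$-measurable
$f\ge0$ from below by simple functions. \qed

\subsection*{Proof of Theorem~\ref{thm:stable}}
By Lemmas~\ref{lem:key} and~\ref{lem:test}, $H_C$ preserves $\Lambda$ for
every $C\in\Def$.

We first treat $E_\tau$. It suffices to consider $\Lambda$-measurable $f$
with $0\le f\le1$. Enumerate the formulas and let $\Pi_n\subseteq\Def$ be
the finite partition of $X$ induced by the first $n$ of them. The
functions
\[
f_n=\sum_{U\in\Pi_n}\one_U\cdot H_{\co U}f
\]
are $\Lambda$-measurable, and we claim that they converge pointwise to
$E_\tau f$. Fix $x$, let $B=[x]_\equiv$, and let $C_n$ be the complement
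of the cell of $\Pi_n$ that contains $x$. The sets $C_n$ increase, and
their union is $\co B$. By Lemma~\ref{lem:hit}(iii),
\[
f_n(x)=H_{C_n}f(x)=H_{\co B}(H_{C_n}f)(x).
\]
The functions $H_{C_n}f$ are bounded by $1$ and agree with $f$ on $C_n$,
so they converge to $f$ at every point of $\co B$. The finite measure
$H_{\co B}(x,\cdot)$ is concentrated on $\co B$. By dominated convergence
and Lemma~\ref{lem:exit}(ii), $f_n(x)\to H_{\co B}f(x)=E_\tau f(x)$. Hence
$E_\tau$ preserves $\Lambda$.

Now let $a\ne\tau$ and $S\in\Def$. Lemma~\ref{lem:exit}(iv) gives the
equation
\[
E_ah_S=W_ah_S-E_\tau(W_ah_S)
\]
between bounded functions. As $W_ah_S$ is definable and $E_\tau$ preserves
$\Lambda$, the function $E_ah_S$ is $\Lambda$-measurable. The kernel $H_X$
is the identity, so Lemma~\ref{lem:key} with $C=X$ shows that every
definable excessive $u\le1$ is a uniform limit of linear combinations of
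functions $h_S$ with $S\in\Def$. Since $E_a$ is a subprobability kernel,
$E_au$ is $\Lambda$-measurable. Lemma~\ref{lem:test} completes the proof.
\qed

\subsection*{Proof of Theorem~\ref{thm:main}}
The equivalence $\equiv$ is measurable. Let $S\in\Sigma$ be
$\equiv$-closed. Then $S\in\Lambda$ by Lemma~\ref{lem:blackwell}, so
$E_a\one_S$ is $\Lambda$-measurable by Theorem~\ref{thm:stable}, and hence
$\equiv$-invariant. Thus $\equiv$ is a branching bisimulation, and it is
contained in branching bisimilarity. Lemma~\ref{lem:easy} supplies the
remaining inclusions. \qed

\subsection*{Proof of Corollary~\ref{cor:strong}}
Let $(E_a)$ be the exit kernels of $\equiv$. By Theorem~\ref{thm:main},
$\equiv$ is weak bisimilarity and is a strong bisimulation for $(E_a)$.
Conversely, let $R$ be a strong bisimulation for $(E_a)$, so that each
$E_a$ respects $R$ in the sense of the proof of Lemma~\ref{lem:easy}. We
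show by induction that every $\sem\varphi$ is $R$-closed. Only the modal
step needs attention. If $S=\sem\varphi$ is $R$-closed, then it is closed
under both $R$ and $\equiv$. Lemma~\ref{lem:exit}(iii) and (iv), applied
to $\equiv$, write $W_ah_S$ as the image of $\one_S$ under a kernel that
respects $R$. So $W_ah_S$ is $R$-invariant and $\sem{\dia aq\varphi}$ is
$R$-closed. Hence $R$ is contained in $\equiv$. \qed

\subsection*{Proof of Lemma~\ref{lem:classes} and
Theorem~\ref{thm:countable}}
Let $F=C_1\cup\dots\cup C_k$ be a union of distinct classes. By the
hypothesis for $a=\tau$, the function $h_{C_j}$ has a constant value
$\gamma_{ij}\ge0$ on $C_i$, and $\gamma_{ii}=1$. We solve a linear
complementarity problem by the standard fixpoint argument
(cf.~\cite{CPS}). By Brouwer's theorem there is
$\lambda\in[0,1]^k$ with
\[
\lambda_i=\max\Bigl(0,\ 1-\sum_{j\ne i}\gamma_{ij}\lambda_j\Bigr)
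\qquad(1\le i\le k).
\]
The function $w=\sum_j\lambda_jh_{C_j}$ has the value
$\lambda_i+\sum_{j\ne i}\gamma_{ij}\lambda_j$ on $C_i$. This value is at
least $1$, and it equals $1$ if $\lambda_i>0$. Let $T$ be the union of the
$C_i$ with $\lambda_i>0$. By Lemma~\ref{lem:hit}(iii),
$w=H_Tw=H_T1\le1$. Hence $w=1$ on $F$, and the same lemma gives
$w=H_Fw=H_F1=h_F$. So $W_ah_F=\sum_j\lambda_jW_ah_{C_j}$ is $R$-invariant.

A nonempty $R$-closed set $S$ is the union of an increasing sequence of
such sets $F_n$. The functions $h_{F_n}$ are bounded by $1$ and converge
to $1$ on $S$. By dominated convergence,
$W_ah_{F_n}=W_aH_Sh_{F_n}\to W_aH_S1=W_ah_S$ pointwise, so $W_ah_S$ is
$R$-invariant. For $S=\emptyset$ this function is $0$. This proves the
lemma.

Conversely, a weak bisimulation passes the classwise test, since classes
are closed sets. The classwise test for branching bisimulation asks that
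each $E_a\one_C$ be $R$-invariant, and is equivalent to
Definition~\ref{def:bis} by countable additivity. Every relation on a
countable discrete space is measurable. Theorem~\ref{thm:countable} is
therefore an instance of Theorem~\ref{thm:main}. \qed

\subsection*{Proof of Theorem~\ref{thm:neg}}
Let $A=\{\tau,a\}$. Let $x_0$ have no transitions and let
$y_0\xrightarrow{a}x_0$ with probability $1$. Given $(x_n,y_n)$, add a
fresh detour $G_n=\{b,r,s,t,c\}$ over this pair and put
$(x_{n+1},y_{n+1})=(s,t)$. The system that ends with $G_n$ is acyclic and
has $5n+7$ states. Adding a detour does not affect which formulas hold at
the earlier states. Silent steps never leave $G_n$, and for $z\in G_n$ we
have
\begin{equation}\label{eq:val}
W_af(z)=\val(z)\,f(y_n)+(1-\val(z))\,f(x_n).
\end{equation}
We write $h_\varphi$ for $h_{\sem\varphi}$.

\smallskip\noindent\emph{The states are not weakly bisimilar.}
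We construct $\varphi_n$ with $h_{\varphi_n}(x_n)=0$ and
$h_{\varphi_n}(y_n)=1$. Take $\varphi_0=\dia a0\top$. Given $\varphi_n$,
equation~\eqref{eq:val} shows that $W_ah_{\varphi_n}=\val$ on $G_n$.
Within $G_n$, the formula
$\rho=\dia a0\varphi_n\wedge\neg\dia a{1/2}\varphi_n$ thus holds exactly
at $r$, and $\varphi_{n+1}=\dia\tau0\rho$ holds exactly at $r$ and $t$.
Neither of these states is reachable from $s$, so $\varphi_{n+1}$ is as
required. By Lemma~\ref{lem:easy}, $x_n$ and $y_n$ are not weakly
bisimilar for any $n$.

\smallskip\noindent\emph{The states agree up to a given negation depth.}
Let $L_n$ be the set of formulas of negation depth at most $n$, and write
$z\le_nz'$ if every formula of $L_n$ that holds at $z$ holds at $z'$. If
$z\le_{n+1}z'$ then $z$ and $z'$ agree on $L_n$. It therefore suffices to
prove $x_n\le_ny_n$ for all $n$, which we do by induction on $n$. Each of
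the inner inductions on formulas below is trivial for $\top$, $\wedge$ and
$\vee$.

For $n=0$ we use induction on $\varphi\in L_0$. No formula
$\dia aq\varphi$ holds at $x_0$. If $\dia\tau q\varphi$ holds at $x_0$,
then $\varphi$ holds at $x_0$ and hence at $y_0$, so
$h_\varphi(y_0)=1>q$.

Now assume $x_n\le_ny_n$. The formulas $\dia\tau q\varphi$ show that
\begin{equation}\label{eq:mono}
h_\varphi(x_n)\le h_\varphi(y_n)\ \text{ for }\varphi\in L_n,
\quad\text{with equality if }n\ge1\text{ and }\varphi\in L_{n-1}.
\end{equation}
We establish three claims, each by induction on the formula.

\smallskip\noindent
(a) \emph{If $n\ge1$, every formula of $L_{n-1}$ has a constant truth
value on $G_n$.} Negation preserves this property. If $\varphi$ is
constant on $G_n$ then so is $h_\varphi$. The function $W_ah_\varphi$ is
constant on $G_n$ by~\eqref{eq:val} and~\eqref{eq:mono}.

\smallskip\noindent
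(b) \emph{On $G_n$, the truth value of every formula of $L_n$ is a
nondecreasing function of $\val$.} A negation in $L_n$ is constant by (a).
For $\dia aq\varphi$ use~\eqref{eq:val} and~\eqref{eq:mono}. For
$\dia\tau q\varphi$, the induction hypothesis shows that
$\sem\varphi\cap G_n$ is empty, or all of $G_n$, or one of the three sets
below. In the first two cases $h_\varphi$ is constant on $G_n$. In the
others it takes the following values, which are again nondecreasing
functions of $\val$.
\[
\begin{array}{l@{\quad}|@{\quad}c@{\quad}c@{\quad}c@{\quad}c@{\quad}c}
\sem\varphi\cap G_n & b & r & s & t & c\\ \hline
\{r,s,t,c\} & 0 & 1 & 1 & 1 & 1\\
\{s,t,c\} & 0 & 1/2 & 1 & 1 & 1\\
\{c\} & 0 & 1/3 & 2/3 & 2/3 & 1
\end{array}
\]

\noindent
(c) \emph{Every formula of $L_{n+1}$ that holds at $s$ holds at $t$.}
Since $\val(s)=\val(t)$, the two states agree on $L_n$ by (b), which
settles negations. They agree on $\dia aq\varphi$ by~\eqref{eq:val}. For
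$\dia\tau q\varphi$ we show that $h=h_\varphi$ satisfies $h(s)\le h(t)$.
If $\varphi$ holds at $s$, then it holds at $t$ and $h(t)=1$. Otherwise
$h(s)=\frac23h(c)+\frac13h(b)$, and since $h$ is excessive,
\[
h(t)\ \ge\ \tfrac12h(c)+\tfrac12h(r)
\ \ge\ \tfrac12h(c)+\tfrac14h(s)+\tfrac14h(b)\ =\ h(s).
\]

Claim (c) says that $x_{n+1}\le_{n+1}y_{n+1}$, which completes the
induction. The states $x_{n+1}$ and $y_{n+1}$ thus agree on $L_n$ and are
not weakly bisimilar. \qed

\end{document}
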